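\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\done}{\hfill$\blacksquare$}
\DeclareMathOperator{\stab}{stab}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{A Tits alternative for extending precolorings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group $\Gamma$ act faithfully on a set $X$, and suppose that the points outside $W\subset X$ have already been colored. We ask when $W$ can be colored so that no nontrivial element of $\Gamma$ preserves the result. Ferrara, Gethner, Hartke, Stolee, and Wenger, and then Lombardi, showed that a bounded number of points is enough for several particular groups, while Lombardi showed that no finite set is enough on the sphere. We prove that if $\Gamma$ is amenable and its chains of pointwise stabilizers have length at most $d$, then two colors are enough whenever every nontrivial element moves at least $O(d^2\log 2d)$ points of $W$. This comes from a version of the Motion Lemma in which the order of the group does not appear. It follows that every linear group, and every group of isometries of a Euclidean, spherical, or hyperbolic space, obeys an alternative. If the group has a nonabelian free subgroup, then no finite set $W$ works. Otherwise every set $W$ of large motion works, with a threshold depending only on the dimension. We also determine which groups of isometries of $\R^3$ have a finite distinguishing extension number, and we disprove Lombardi's conjecture on replacement numbers.
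\end{abstract}

\section{Introduction}

Throughout, $\Gamma$ is a nontrivial group acting faithfully on a set $X$. A coloring of $X$ is \textit{distinguishing} if the identity is the only element of $\Gamma$ that preserves it, and $D_\Gamma(X)$ is the least number of colors in such a coloring \cite{AC,Tym}. We write $\stab(Y)$ for the pointwise stabilizer of $Y\subset X$, and we call $Y$ a \textit{fixing set} if $\stab(Y)$ is trivial. Ferrara, Gethner, Hartke, Stolee, and Wenger \cite{FGHSW} proposed to measure the resilience of a group action by letting an adversary color most of $X$ first. We use the notation of Lombardi \cite{Lom}, and fix a finite number $k\geq 2$ of colors.

\textbf{Definition.} A set $W\subset X$ has the property $P(W)$ if every $k$-coloring of $X-W$ extends to a distinguishing $k$-coloring of $X$. Taking $k=D_\Gamma(X)$, the \textit{distinguishing extension number} $\ext_D(X,\Gamma)$ is the least $n$ such that $P(W)$ holds for all fixing sets $W$ with $|W|\geq n$.

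The extension number of the line is $4$ \cite{FGHSW}. Lombardi showed that it is $6$ for the circle, $7$ for $O(2)$ acting on the plane, and finite for the orientation-preserving isometries of the plane. Each of these proofs relies on explicit relations in the group at hand. In the other direction, he proved the following. We write $E(n)$ for the isometry group of $\R^n$.

\textbf{Theorem} \cite{Lom}. \textit{For $SO(3)$ acting on $S^2$, no finite set $W$ satisfies $P(W)$. For $E(n)$ acting on $\R^n$ with $n\geq 3$, there are uncountable fixing sets $W$ which do not satisfy $P(W)$.}

The two failures have different causes. The first comes from a free subgroup. In the second, $W$ consists of a few points whose symmetries cannot all be broken, together with many useless points which those symmetries fix. We show that for linear groups these are the only two causes.

\textbf{Definition.} The \textit{motion} of $W\subset X$ is the least number of points of $W$ moved by a nontrivial element of $\Gamma$. A sequence $x_1,\dots,x_j\in X$ is \textit{irredundant} if each $x_i$ is moved by some element of $\stab(\{x_1,\dots,x_{i-1}\})$. We write $I(X,\Gamma)$ for the supremum of the lengths of irredundant sequences.

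The parameter $I(X,\Gamma)$ is the usual maximum size of an irredundant base. It is at most $n$ for a linear action in dimension $n$, because irredundant sequences are linearly independent. It is at most $b+1$ if no nontrivial element fixes more than $b$ points.

The Motion Lemma of Russell and Sundaram \cite{RS} rests on a union bound: a random $2$-coloring of a set of motion $m$ fails to be distinguishing with probability at most $|\Gamma|\,2^{-m/2}$. This says nothing about a set of bounded size when $\Gamma$ is large or infinite. Our main theorem replaces $|\Gamma|$ by a polynomial in $m$. Amenability always refers to $\Gamma$ as a discrete group, so all finite groups and all solvable groups are included. Put
$$f(d)=2000\,d^2\lceil \log_2 2d\rceil .$$

\textbf{Theorem 1.} \textit{Let $\Gamma$ be amenable, with $I(X,\Gamma)\leq d$. Let $W\subset X$ be finite, and color $X-W$ arbitrarily. Give each point of $W$ a list of two colors, and choose its color from that list uniformly and independently. For every integer $m\geq 1$, the probability that the resulting coloring is preserved by some element moving at least $m$ points of $W$ is at most}
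$$(5dm)^{50d^2}\,2^{-m/2}.$$
\textit{Moreover, $P(W)$ holds for every set $W\subset X$, finite or infinite, of motion at least $f(d)$.}

The theorem has content already for finite groups. For instance, it gives a threshold independent of $q$ for all subgroups of $GL_n(q)$ acting on vectors. The same holds for all primitive actions of finite simple groups of Lie type of a given rank $\rho$, since $I(X,\Gamma)=O(\rho^8)$ for these actions \cite{GL}. For infinite linear groups we obtain the alternative of the title.

\textbf{Theorem 2.} \textit{Let $\Gamma$ be a subgroup of $GL_n(\mathbf K)$ acting on $\mathbf K^n$, where $\mathbf K$ is any field, or a group of isometries of $\R^n$, $S^n$, or hyperbolic $n$-space.}\\
$i)$ \textit{If $\Gamma$ has a nonabelian free subgroup, then $P(W)$ fails for every finite set $W$.}\\
$ii)$ \textit{Otherwise, $P(W)$ holds for every set $W$ of motion at least $f(n+1)$.}

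Part $(i)$ is a short extension of Lombardi's argument and holds for all group actions. The substance is in part $(ii)$. In the three geometries it applies, for example, to any $n+f(n+1)$ points in general position.

The next theorem deals with sets of small motion. For amenable groups, every failure of $P(W)$ is of Lombardi's second kind.

\textbf{Theorem 3.} \textit{Let $\Gamma$ be amenable, with $I(X,\Gamma)\leq d$. Every $W\subset X$ has a subset $W^*$ with $|W-W^*|<d\,f(d)$ and the following property. A precoloring of $X-W$ extends to a distinguishing coloring for $\Gamma$ if and only if it extends to a distinguishing coloring for the subgroup $\stab(W^*)$.}

The colors on $W^*$ play no part in the second condition, so that condition concerns a bounded number of points. We use this to bound extension numbers.

\textbf{Theorem 4.}\\
$i)$ \textit{Let $\Gamma$ be amenable, with $I(X,\Gamma)\leq d$. If the pointwise stabilizer of every set of $b$ points is abelian, then $\ext_D(X,\Gamma)\leq b+d\,f(d)$.}\\
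$ii)$ \textit{A subgroup $\Gamma$ of $E(3)$ has $\ext_D(\R^3,\Gamma)<\infty$ if and only if it has no nonabelian free subgroup and any two planes whose reflections lie in $\Gamma$ are parallel or perpendicular.}

Part $(i)$ gives one absolute bound for all finite Frobenius groups, all groups $PGL_2(q)$ on the projective line, all finite $3$-connected planar graphs, and all groups of isometries of the plane. The last case includes Conjecture 5.1 of \cite{Lom}. Our constants are much too large to address the exact values conjectured in \cite{FGHSW,Lom}.

Apart from \cite{FGHSW,Lom}, the closest earlier result that we know is due to Gao, Jackson, and Seward \cite[Chapter 10]{GJS}. For a countable group acting on itself, they show that there is a $2$-coloring all of whose finite modifications have a symmetry if and only if the group has a nonabelian free subgroup. A related theorem on Sierpi\'nski sets is in \cite{BCS}. These results concern free actions and use the theory of ends of groups, whereas here the point stabilizers may be large. The results on infinite motion in \cite{Bab}, and on colorings from lists of equal size in \cite{LWZ}, leave a choice of color at every point of $X$.

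We prove Theorem 1 in Section 2, Theorem 2 in Section 3, and Theorems 3 and 4 in Section 4. Section 5 lists some questions.

\section{Theorem 1: Extending precolorings for amenable groups}

Suppose that many colorings of $W$ have a symmetry. All of these symmetries almost preserve a single coloring $c$. Multiplying them at random gives a walk through translates of $c$, along which points change color, and we show that the point which changes is often hard to guess from the neighboring states. Amenability lets us confine the walk to a finite set. The main step, Proposition 2.2.2, shows that this is contradictory: unpredictability passes from each time scale to a longer one, while on a finite set it must eventually disappear.

Following the changes in a configuration along a random walk is an idea familiar from Kaimanovich and Vershik \cite{KV}. Our use of stabilizer chains is in the spirit of the escape from subvarieties in \cite{EMO}. No result from these papers is needed.

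\subsection{Preliminaries}

In all of Section 2 we assume that $I(X,\Gamma)\leq d$. For $T\subset X$, let $\cl(T)$ be the set of points fixed by every element of $\stab(T)$.

\textbf{Lemma 2.1.1.}\\
$(a)$ \textit{Every $Y\subset X$ has a subset $T$ with $|T|\leq d$ and $\stab(T)=\stab(Y)$.}\\
$(b)$ \textit{If $Y_0\subset Y_1\subset\dots\subset Y_{d+1}$, then $\stab(Y_i)=\stab(Y_{i+1})$ for some $0\leq i\leq d$.}\\
$(c)$ \textit{Two elements of $\Gamma$ which agree on $T$ also agree on $\cl(T)$.}\\
$(d)$ \textit{For every $W\subset X$ and $m\geq1$ there is $W'\subset W$ with $|W'|\leq dm$ such that every element moving at least $m$ points of $W$ moves at least $m$ points of $W'$.}

\textbf{Proof.} For $(a)$, take the points of a longest irredundant sequence in $Y$. If $(b)$ failed, choosing a point of each $Y_{i+1}$ moved by $\stab(Y_i)$ would give an irredundant sequence of length $d+1$. For $(c)$, note that if $g$ and $h$ agree on $T$, then $g^{-1}h\in\stab(T)$.

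For $(d)$, apply $(a)$ repeatedly. For $1\leq i\leq m$, choose a subset $B_i$ of $W_i=W-(B_1\cup\dots\cup B_{i-1})$ with $|B_i|\leq d$ and $\stab(B_i)=\stab(W_i)$. Let $W'$ be the union of the $B_i$. An element which moves a point of every $B_i$ moves at least $m$ points of $W'$. Any other element fixes some $W_i$ pointwise, so all the points of $W$ that it moves lie in $W'$. \done

\subsection{Hidden switches}

Fix a coloring $c$ of $X$, a point $w\in X$, and an integer $N_0\geq 20d$. Let $S\subset\Gamma$ satisfy $1\in S=S^{-1}$ and
\begin{equation}\label{small}
|S|\leq 2^{N_0},\qquad |\{x\in X: c(s^{-1}x)\neq c(x)\}|\leq N_0\quad\text{for all }s\in S.
\end{equation}
Let $(h_t)_{t\in\Z}$ be a stationary reversible Markov chain on a \textit{finite} set $F\subset\Gamma$, such that $h_t^{-1}h_{t+1}\in S$ for all $t$. Define
$$x_t=h_tw,\qquad \kappa_t(x)=c(h_t^{-1}x),\qquad p_n(h,x)=\Pr(x_n=x\mid h_0=h).$$
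Thus $\kappa_t$ is the coloring $c$ transported by $h_t$. Let $\Delta(a,b)$ be the set of points at which $\kappa_a$ and $\kappa_b$ differ. By (\ref{small}), $|\Delta(a,b)|\leq N_0|b-a|$.

\textbf{Definition.} A time $t$ is an \textit{$n$-switch} if $\kappa_u(x_t)$ has one value for all $t-n\leq u<t$ and a different value for all $t<u\leq t+n$. The time $t$ is \textit{$(n,M)$-hidden on the left} if $p_n(h_{t-n},x_t)\leq 1/M$, and \textit{$(n,M)$-hidden on the right} if $p_n(h_{t+n},x_t)\leq 1/M$.

Reversing time preserves the law of the chain and the notion of a switch, and it exchanges left and right. Let $\mc F_t$ be the $\sigma$-algebra generated by the states up to time $t$.

\textbf{Observation 2.2.1.} \textit{If the finite set $Y\subset X$ is determined by $\mc F_{t-n}$, then}
$$\Pr\big(x_t\in Y\text{ and $t$ is $(n,M)$-hidden on the left}\ \big|\ \mc F_{t-n}\big)\leq |Y|/M.$$
Indeed, by the Markov property the left side is the sum of $p_n(h_{t-n},x)$ over those $x\in Y$ for which this number is at most $1/M$.

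From now on, let
$$\beta=4d+7,\qquad \alpha=2\beta+2=8d+16.$$

\textbf{Proposition 2.2.2.} \textit{The probability that time $0$ is a $1$-switch and is $(1,N_0^\alpha)$-hidden on both sides is at most $8/N_0$.}

The bound does not depend on $|F|$. We first deduce Theorem 1, and then prove the proposition in Section 2.4.

\subsection{From symmetries to hidden switches}

\textbf{Proof of Theorem 1.} Let $r=dm$. By Lemma 2.1.1$(d)$, after conditioning on the colors of $W-W'$, we may assume that $|W|\leq r$. Index the extensions as $c_\eps$ with $\eps\in\{0,1\}^W$, where $\eps(y)$ records which color of its list the point $y$ receives. Let $c$ be any one of these extensions.

Let $\Omega$ be the set of $\eps$ such that $c_\eps$ is preserved by an element $\gamma_\eps$ moving at least $m$ points of $W$, and fix one such element for each $\eps\in\Omega$. We must bound $|\Omega|/2^{|W|}$, so assume that $\Omega\neq\emptyset$. Choose $\eps$ uniformly from $\Omega$, and let $s$ be $\gamma_\eps$ or $\gamma_\eps^{-1}$ according to an independent fair coin. The law $\mu$ of $s$ is symmetric. Let $S$ be its support together with the identity, and put
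$$N_0=20r^2,\qquad M=N_0^\alpha.$$
Then $|S|\leq 2^{r+1}+1$. Since $s$ preserves $c_\eps$, which agrees with $c$ outside $W$, we have $c(s^{-1}x)=c(x)$ for all $x\notin W\cup sW$. Hence (\ref{small}) holds. Finally, let
$$Z=W\cup\{x\in X:\Pr(sy=x)>1/M\text{ for some }y\in W\},$$
so that $|Z|\leq r+rM\leq 2rM$.

\textbf{Claim.} For every $w\in W$ there is $i(w)\in\{0,1\}$ such that
$$\Pr\big(\eps(w)=i(w)\text{ and }s^{-1}w\notin Z\big)<\frac1{2r}.$$

\textbf{Proof.} Suppose that for some $w$ this probability is at least $1/(2r)$ for both values of $i(w)$. By F\o lner's criterion \cite{Fol}, the amenable group $\Gamma$ has a finite nonempty subset $F$ such that $hS\subset F$ for at least nine tenths of the elements $h\in F$. Define a Markov chain on $F$ as follows: from $h$, sample $g$ from $\mu$, move to $hg$ if $hg\in F$, and otherwise stay at $h$. Its transition matrix is symmetric, so the uniform distribution makes it stationary and reversible.

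Condition on $h_0=h$, where $hS\subset F$. Then $(h_{-1},h_1)$ has the law of $(hs,hs')$, where $(\eps,s)$ and $(\eps',s')$ are independent samples as above. With probability at least $2\cdot(2r)^{-2}$ we have
$$\eps(w)\neq\eps'(w),\qquad s^{-1}w\notin Z,\qquad s'^{-1}w\notin Z.$$
Assume that this happens. Since $s^{-1}w\notin W$,
$$\kappa_{-1}(x_0)=c(s^{-1}w)=c_\eps(s^{-1}w)=c_\eps(w).$$
In the same way $\kappa_1(x_0)=c_{\eps'}(w)$, so time $0$ is a $1$-switch. Next, $x_0=h_{-1}s^{-1}w$ is different from $h_{-1}w$, so staying in place does not contribute to $p_1(h_{-1},x_0)$. Therefore
$$p_1(h_{-1},x_0)\leq \mu\{g: gw=s^{-1}w\}\leq 1/M,$$
and likewise $p_1(h_1,x_0)\leq 1/M$. The event in Proposition 2.2.2 thus has probability at least $\frac9{10}\cdot\frac1{2r^2}=9/N_0$, a contradiction. \done

Let $A(\eps)=\{w\in W:\eps(w)=i(w)\}$. By the claim, $s^{-1}A(\eps)\subset Z$ with probability more than $1/2$. So for at least half of the $\eps\in\Omega$, there is an element $\gamma$ which preserves $c_\eps$, moves at least $m$ points of $W$, and maps $A(\eps)$ into $Z$. For each such $\eps$, choose such a $\gamma$, and choose $T\subset A(\eps)$ with $|T|\leq d$ and $\stab(T)=\stab(A(\eps))$. Label $\eps$ by the set of pairs $\{(y,\gamma y):y\in T\}$. There are at most $(1+r|Z|)^d$ labels.

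We now count the $\eps$ with a given label, as in the proof of the Motion Lemma. The label determines the set $E=W\cap\cl(T)$ and, by Lemma 2.1.1$(c)$, the map $\phi=\gamma|_E$. Let $e=|W-E|$. Since $A(\eps)\subset E$, we have $\eps(w)=1-i(w)$ on $W-E$, which determines $e$ coordinates of $\eps$.

The injection $\phi$ moves at least $m-e$ points of $E$. From the set of moved points delete one point of each nontrivial cycle of $\phi$, and call what remains $D$. Then $|D|\geq (m-e)/2$. Starting from any $y\in D$ and iterating $\phi$, we reach a point outside $D$, and this point has the same color as $y$ under $c_\eps$. Hence $\eps|_D$ is determined by the other coordinates of $\eps$. It follows that at most $2^{|W|-e-|D|}\leq 2^{|W|-m/2}$ choices of $\eps$ have the given label. Therefore
$$\frac{|\Omega|}{2^{|W|}}\leq 2(1+2r^2M)^d\,2^{-m/2}\leq N_0^{(\alpha+1)d}\,2^{-m/2}\leq (5r)^{50d^2}2^{-m/2},$$
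where we used $\alpha+1\leq 25d$ and $N_0\leq(5r)^2$. This is the required bound.

Now take $m=f(d)$ and write $\lambda=\lceil\log_2 2d\rceil$. Then $\log_2(5dm)=\log_2(10^4d^3\lambda)\leq 11+4\lambda\leq15\lambda$, so the bound is at most $2^{750d^2\lambda-1000d^2\lambda}<1$. For an arbitrary set $W$, take $W'$ from Lemma 2.1.1$(d)$, color $W-W'$ in any way, and apply the bound to $W'$. This proves the following corollary, which contains the last assertion of Theorem 1. \done

\textbf{Corollary 2.3.1.} \textit{Let $\Gamma$ be amenable and let $W\subset X$ be any set. Every $k$-coloring of $X-W$ has an extension which is not preserved by any element moving at least $f(d)$ points of $W$.}

\subsection{Completing the proof of Theorem 1}

We return to the setting of Section 2.2. For an integer $N\geq N_0$, let
$$q(N)=\max_{1\leq n\leq N}\Pr\big(\text{time $0$ is an $n$-switch and is $(n,N^\alpha)$-hidden on both sides}\big).$$

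\textbf{Lemma 2.4.1.} \textit{For every $N\geq N_0$, we have $q(N^\beta)\geq q(N)-7/N$.}

\textbf{Proof of Proposition 2.2.2.} Observation 2.2.1 with $Y=Fw$ gives $q(N)\leq|F|/N^\alpha$, which tends to $0$ as $N\to\infty$. Applying Lemma 2.4.1 to $N_0,N_0^\beta,N_0^{\beta^2},\dots$, we obtain
$$q(N_0)\leq 7\sum_{j\geq0}N_0^{-\beta^j}\leq 8/N_0.$$
The probability in the proposition is at most $q(N_0)$. \done

For the rest of the section, fix $N\geq N_0$ and a value $n\leq N$ attaining $q(N)$. Put
$$M=N^\alpha,\qquad N'=N^\beta,\qquad M'=(N')^\alpha.$$
The points that can be guessed from $h_0$ at the next scale form the set
$$Z=\{x\in X: p_t(h_0,x)>1/M'\text{ for some }1\leq t\leq N'\}.$$
This set depends only on $h_0$, and $|Z|\leq N'M'$. Call a time $t\in[1,N']$ \textit{marked} if it is an $N'$-switch, it is $(n,M)$-hidden on the left, and $x_t\in Z$.

\textbf{Lemma 2.4.2.} \textit{The expected number of marked times is at most $3N'/N$.}

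\textbf{Proof of Lemma 2.4.1.} Let $\mc E$ be the event that time $0$ is an $n$-switch and is $(n,M)$-hidden on both sides, so that $\Pr(\mc E)=q(N)$.

Suppose that $\mc E$ occurs but time $0$ is not an $N'$-switch. Then the color $\kappa_u(x_0)$ changes as $u$ runs through $[-N',-n]$ or through $[n,N']$. In the first case $x_0$ lies in $\bigcup_{-N'\leq u<-n}\Delta(u,u+1)$. This set is determined by $\mc F_{-n}$ and has at most $NN'$ points. By Observation 2.2.1 and time reversal,
\begin{equation}\label{survive}
\Pr(\mc E\text{ occurs and time $0$ is not an $N'$-switch})\leq 2NN'/M\leq 1/N.
\end{equation}

By Lemma 2.4.2, there is an integer $n'\in[1,N']$ which is marked with probability at most $3/N$. If time $n'$ is not $(n',M')$-hidden on the left, then $x_{n'}\in Z$. By stationarity, the following event therefore has probability at most $3/N$: time $0$ is an $N'$-switch and is $(n,M)$-hidden on the left, but is not $(n',M')$-hidden on the left. By time reversal, the same bound holds on the right, with the same $n'$.

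Remove these two events and the event in (\ref{survive}) from $\mc E$. What remains has probability at least $q(N)-7/N$. On it, time $0$ is an $N'$-switch, hence an $n'$-switch, and it is $(n',M')$-hidden on both sides. \done

It remains to bound the number of marked times. We will find a set containing the marked points of a long time interval which can be described using only $Z$ and a much shorter interval. There are few such descriptions, and hidden points are unlikely to fall often into any one of the sets described.

\textbf{Proof of Lemma 2.4.2.} Let $L_i=N^{4i+2}$ for $0\leq i\leq d+1$, so that $L_{d+1}=N'/N$. For an integer $t$ with $L_{d+1}\leq t\leq N'$, put
$$V_i(t)=Z\cap\{x_u: t-L_i<u\leq t\}.$$
For $0\leq i\leq d$, call the pair $(t,i)$ \textit{stable} if $\stab(V_i(t))=\stab(V_{i+1}(t))$. Call it \textit{crowded} if the interval $(t-L_{i+1},t]$ contains at least $L_{i+1}/N$ marked times. By Lemma 2.1.1$(b)$, for every $t$ there is an $i$ such that $(t,i)$ is stable.

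\textbf{Claim.} Each pair $(t,i)$ is both stable and crowded with probability at most $2^{-N^3}$.

\textbf{Proof.} Let $a=t-L_{i+1}$, and condition on $\mc F_a$. Since $a\geq0$, this fixes both $Z$ and $\kappa_a$.

\textbf{Step 1.} \textit{A small family of candidate sets.} Let $S^{L_i}$ be the set of products of $L_i$ elements of $S$. Consider any collection of at most $d$ pairs $(z_j,y_j)\in Z\times S^{L_i}w$ for which some $g\in\Gamma$ satisfies $gz_j=y_j$ for all $j$. Let $T$ be the set of the $z_j$. By Lemma 2.1.1$(c)$, the set
$$Y=\{x\in\cl(T): c(gx)\neq\kappa_a(x)\}$$
depends only on the pairs, and not on $g$. Let $\mc Y$ be the family of all sets $Y$ of this form with $|Y|\leq NL_{i+1}$. This family is determined by $\mc F_a$. Since $N\geq20d$, we have
$$\log_2(2N'M')=1+\beta(\alpha+1)\log_2N\leq 1+275d^2N\leq N^3\leq NL_i,$$
and so
\begin{equation}\label{family}
|\mc Y|\leq\big(1+N'M'\,2^{NL_i}\big)^d\leq 2^{2dNL_i}.
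\end{equation}

\textbf{Step 2.} \textit{If $(t,i)$ is stable, then some $Y\in\mc Y$ contains $x_u$ for every marked time $u$ with $a<u<t$.} Choose $T\subset V_i(t)$ with $|T|\leq d$ and $\stab(T)=\stab(V_i(t))$. By stability, $V_{i+1}(t)\subset\cl(T)$. Each $z\in T$ lies in $Z$ and equals $h_uw$ for some $u\in(t-L_i,t]$, so $h_t^{-1}z\in S^{L_i}w$. The pairs $(z,h_t^{-1}z)$ are therefore allowed in Step 1, with $g=h_t^{-1}$, and they give the set
$$Y=\cl(T)\cap\Delta(a,t).$$
This set has at most $NL_{i+1}$ points, so it belongs to $\mc Y$. Now let $u$ be marked, with $a<u<t$. Then $x_u\in V_{i+1}(t)\subset\cl(T)$. Since $u$ is an $N'$-switch and $t-a\leq N'$, we also have $x_u\in\Delta(a,t)$. Thus $x_u\in Y$.

\textbf{Step 3.} \textit{No candidate is hit often.} Let $J=3dNL_i$, and note that
$$(J+1)n\leq 4dN^2L_i\leq N^3L_i=L_{i+1}/N.$$
Suppose that $(t,i)$ is stable and crowded. Discard the time $t$ and the $n-1$ times immediately after $a$. At least $Jn$ marked times of $(a,t]$ remain, and we keep every $n$th one. By Step 2, we obtain a set $Y\in\mc Y$ and times $u_1<\dots<u_J<t$ with
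$$u_1\geq a+n,\qquad u_{j+1}\geq u_j+n,$$
such that each $u_j$ is $(n,M)$-hidden on the left and $x_{u_j}\in Y$.

Fix $Y\in\mc Y$ and times spaced in this way. The event that $u_j$ is $(n,M)$-hidden on the left and $x_{u_j}\in Y$ belongs to $\mc F_{u_j}$. Applying Observation 2.2.1 successively at $u_J,\dots,u_1$ shows that all $J$ events occur with conditional probability at most $(|Y|/M)^J$. There are at most $L_{i+1}^J$ choices of the times, and
$$L_{i+1}|Y|/M\leq N(N')^2/M=1/N\leq 1/2.$$
By (\ref{family}), the pair $(t,i)$ is stable and crowded with conditional probability at most
$$|\mc Y|\,2^{-J}\leq 2^{-dNL_i}\leq2^{-N^3}.$$
This proves the claim. \done

There are at most $(d+1)N'\leq N^{\beta+1}$ pairs $(t,i)$, and $N^{\beta+2}\leq 2^{N^3}$. So with probability at least $1-1/N$, no stable pair is crowded. Assume that this is the case, and cut $[1,N']$ into intervals from the right. Start with $t=N'$. As long as $t\geq L_{d+1}$, choose $i$ with $(t,i)$ stable, remove the interval $(t-L_{i+1},t]$, and replace $t$ by $t-L_{i+1}$.

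The proportion of marked times in each removed interval is less than $1/N$, and fewer than $L_{d+1}=N'/N$ times are left at the end. Hence there are at most $2N'/N$ marked times. The exceptional event contributes at most $N'/N$ to the expectation. This proves Lemma 2.4.2, and with it Theorem 1. \done

\section{Free subgroups: a proof of Theorem 2}

The following lemma is a reformulation of the coloring of branches in \cite[Theorem 4]{Lom}. Similar constructions appear in \cite{Myc,GJS}. We take the colors to be the elements of $\Z/k\Z$.

\textbf{Lemma 3.1.} \textit{Let a free group with basis $(g_j)$ act freely on a set $X'$, and let functions $a_j:X'\to\Z/k\Z$ be given. Then there is a function $c:X'\to\Z/k\Z$ such that $c+a_j$ is preserved by $g_j$ for every $j$.}

\textbf{Proof.} We need $c(g_jx)-c(x)=a_j(x)-a_j(g_jx)$ for all $x$ and $j$. The graph with an edge from $x$ to $g_jx$ for each $x$ and $j$ is a forest. Choose the value of $c$ at one vertex of each component, and extend along the edges. \done

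\textbf{Proposition 3.2.} \textit{Let $\Gamma$ be any group with a nonabelian free subgroup, acting faithfully on any set $X$. Then $P(W)$ fails for every finite $W\subset X$.}

\textbf{Proof.} Choose a free subgroup $\Phi$ of infinite rank, and let $w\in W$. The stabilizer of $w$ in $\Phi$ is free. If it is nonabelian, replace $\Phi$ by a subgroup of infinite rank inside it. If it is cyclic, delete from the basis of $\Phi$ the finitely many letters that occur in a generator of the stabilizer. In either case the new group $\Phi$ is free of infinite rank, and it fixes $w$ or acts freely on the orbit of $w$. This property passes to subgroups, so we can arrange it for all the points of $W$ in turn.

Let $W_0$ be the set of points of $W$ fixed by $\Phi$, and let $X'=\Phi(W-W_0)$. Choose the functions $a_j$ so that they include each of the finitely many functions $X'\to\Z/k\Z$ supported on $W-W_0$. Take $c$ from Lemma 3.1. Precolor $X'-W$ by $c$, and give all other points of $X-W$ the color $0$. Any extension agrees on $X'$ with some $c+a_j$. The element $g_j$ preserves it on $X'$, fixes $W_0$ pointwise, and permutes the remaining points, all of which have color $0$. \done

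\textbf{Proof of Theorem 2.} Part $(i)$ is a case of Proposition 3.2. In each case of the theorem, the action is the restriction of a linear action in dimension at most $n+1$. For the three geometries, use an affine hyperplane, the unit sphere, or a sheet of the hyperboloid in $\R^{n+1}$. Hence $I(X,\Gamma)\leq n+1$.

By the theorem of Tits \cite{Tits}, a finitely generated linear group over any field has either a nonabelian free subgroup or a solvable subgroup of finite index. In part $(ii)$, every finitely generated subgroup of $\Gamma$ is therefore amenable, and so $\Gamma$ is amenable. Theorem 1 now applies. \done

Lombardi defines the \textit{replacement number} $R(X,\Gamma)$ as the least $j$ such that every coloring with $D_\Gamma(X)$ colors can be made distinguishing by recoloring at most $j$ points. He conjectured that $R(\R^n,E(n))$ is always finite \cite[Conjecture 5.4]{Lom}.

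\textbf{Corollary 3.3.} \textit{If a subgroup $\Gamma$ of $E(n)$ has no nonabelian free subgroup, then $R(\R^n,\Gamma)\leq n+f(n+1)$. The number $R(\R^n,E(n))$ is finite if and only if $n\leq2$.}

\textbf{Proof.} A nontrivial isometry fixes at most $n$ points of a set in general position, so the first assertion follows from Theorem 2. It applies to the solvable groups $E(1)$ and $E(2)$.

Let $n\geq3$. Here $D_{E(n)}(\R^n)=2$, as one sees by coloring blue the vertices of a simplex with distinct edge lengths and coloring all other points red. Mycielski and \'Swierczkowski \cite{MS} showed that $E(3)$ has a free subgroup of rank $2^{\aleph_0}$ acting freely on $\R^3$. It also acts freely on $\R^3\times\R^{n-3}$. Apply Lemma 3.1 with $k=2$, letting the $a_j$ run through the $2^{\aleph_0}$ functions of countable support. The resulting coloring still has a nontrivial symmetry after any countable set of points is recolored. \done

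\section{Finite extension numbers: proofs of Theorems 3 and 4}

\textbf{Proof of Theorem 3.} Start with $W^*=W$. If some element moves at least one but fewer than $f(d)$ points of $W^*$, delete those points from $W^*$, and repeat. Each deletion strictly enlarges $\stab(W^*)$, so by Lemma 2.1.1$(b)$ there are at most $d$ deletions. At the end $|W-W^*|<d\,f(d)$, and every element outside $H=\stab(W^*)$ moves at least $f(d)$ points of $W^*$.

A distinguishing coloring for $\Gamma$ is also one for $H$. Conversely, suppose that the precoloring has an extension $c$ which is distinguishing for $H$. By Corollary 2.3.1, we can recolor $W^*$ so that every element preserving the new coloring lies in $H$. Such an element fixes $W^*$ pointwise, so it also preserves $c$. Hence it is the identity. \done

The next lemma isolates a commutation argument that is used repeatedly in \cite{Lom}.

\textbf{Lemma 4.1.} \textit{If $H$ is abelian and $W$ is a fixing set for $H$, then $P(W)$ holds for $H$.}

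\textbf{Proof.} In each orbit $O$ that meets $W$, choose a point $u\in O\cap W$, and color the rest of $O\cap W$ arbitrarily. Let $c_0$ and $c_1$ be two completions on $O$ which differ at $u$. Suppose that they are preserved by elements $g_0$ and $g_1$ respectively, and that both elements move $u$. For $y=g_0g_1u=g_1g_0u$, we get
$$c_0(y)=c_0(g_1u)=c_1(g_1u)=c_1(u),$$
and symmetrically $c_1(y)=c_0(u)$. Then $c_0(y)\neq c_1(y)$, so $y=u$ and $c_0(u)=c_1(u)$, a contradiction.

So for one of the two completions, every symmetry fixes $u$. Since $H$ is abelian, it then fixes all of $O$ pointwise. Making this choice in each orbit gives a coloring whose symmetries fix $W$ pointwise. \done

\textbf{Proof of Theorem 4$(i)$.} Let $W$ be a fixing set with $|W|\geq b+d\,f(d)$. The set $W^*$ of Theorem 3 has at least $b$ points, so $H=\stab(W^*)$ is abelian. By Lemma 4.1, every precoloring of $X-W$ extends to a distinguishing coloring for $H$. By Theorem 3, it extends to one for $\Gamma$. \done

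For the examples in the introduction, take $b=d=2$ for Frobenius groups and $b=d=3$ for $PGL_2(q)$. For subgroups of $E(2)$, take $d=3$ and $b=2$. By Mani's theorem \cite{Mani}, a finite $3$-connected planar graph is the graph of a convex polytope in $\R^3$ whose isometries induce all of its automorphisms. The action is linear about the centroid, and three vertices are never collinear, so their pointwise stabilizer has order at most $2$. Thus we may take $b=d=3$.

\textbf{Proof of Theorem 4$(ii)$.} Here $k=D_\Gamma(\R^3)=2$. Suppose first that both conditions hold. As in the proof of Theorem 2, $\Gamma$ is amenable and $I(\R^3,\Gamma)\leq4$. The pointwise stabilizer $H$ of two points fixes the line $\ell$ through them. It therefore consists of rotations about $\ell$ and reflections in planes containing $\ell$.

If $H$ has no reflection, it is abelian. Suppose that it has a reflection $\tau$. For each rotation $\rho\in H$, the planes of the reflections $\tau$ and $\rho\tau$ are equal or perpendicular, so $\rho^2=1$. Thus every element of $H$ has order at most $2$, and $H$ is again abelian. Part $(i)$ applies with $b=2$.

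Conversely, if $\Gamma$ has a nonabelian free subgroup, then the extension number is infinite by Proposition 3.2. Suppose instead that the planes of two reflections $\tau,\tau'\in\Gamma$ meet in a line $\ell$ and are not perpendicular. Then $\rho=\tau'\tau$ is a rotation about $\ell$ with $\rho^2\neq1$. Choose $u\notin\ell$ fixed by $\tau$, and let $U=\{\rho^{-1}u,u,\rho u\}$. The set $W=U\cup\ell$ is infinite and lies in no plane, so it is a fixing set.

Color $\R^3-W$ red, and let $B$ be the set of blue points of $U$ in some extension. The reflection $\tau$ preserves $B$ if $B$ is $\emptyset$, $\{u\}$, $\{\rho^{-1}u,\rho u\}$, or $U$. The reflection $\rho^{\pm1}\tau$ preserves $\{u,\rho^{\pm1}u\}$, and the reflection $\rho^{\pm2}\tau$ preserves $\{\rho^{\pm1}u\}$. All of these reflections fix $\ell$ pointwise, so no extension is distinguishing. \done

\section{Open questions}

Theorem 1 and Proposition 3.2 give the alternative of Theorem 2 for every action with $I(X,\Gamma)<\infty$ of a group which either is amenable or has a nonabelian free subgroup. We have not decided what happens for the remaining groups.

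\textbf{Question 5.1.} Does the last assertion of Theorem 1 hold, with some threshold depending on $d$, for all groups without nonabelian free subgroups?

The threshold must depend on $d$. Let $d=2^j$, and let the symmetric group on $d+1$ letters act diagonally on the disjoint union $X$ of $j$ copies of $\{1,\dots,d+1\}$. Then $I(X,\Gamma)=d$ and $X$ has motion $2j$. In any $2$-coloring, two letters receive the same color as each other in every copy, so a transposition preserves the coloring. For two colors, the best threshold therefore exceeds $2\log_2d$ when $d$ is a power of $2$, and it is $O(d^2\log 2d)$ by Theorem 1.

\textbf{Question 5.2.} What is the true order of growth of this threshold?

Finally, Theorem 3 reduces the finiteness of $\ext_D(\R^n,\Gamma)$ for amenable $\Gamma$ to a question about the subgroups that fix a line pointwise.

\textbf{Question 5.3.} Is there a description like that of Theorem 4$(ii)$ when $n\geq4$?

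\end{document}
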